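\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\sm}{\setminus}
\begin{document}
\title{Optimal packings of Hamilton cycles in dense oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha>0$ and let $G$ be a sufficiently large oriented graph whose in- and outdegrees are all at least $(3/8+\alpha)|G|$. We prove that the maximum number of edge-disjoint Hamilton cycles in $G$ equals the largest degree of a regular spanning subgraph of $G$. This proves a conjecture of Ferber, Long and Sudakov. We obtain the same equality for digraphs whose in- and outdegrees are all at least $(1/2+\alpha)|G|$.
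\end{abstract}
\maketitle

\section{Introduction}

A digraph is \emph{oriented} if it has no cycle of length two. Its \emph{minimum semi-degree} $\delta^0(G)$ is the least of all its in- and outdegrees. An \emph{$r$-factor} is a spanning subgraph in which all in- and outdegrees equal $r$. Let $\reg(G)$ be the largest $r$ for which $G$ has an $r$-factor, and let $\ham(G)$ be the maximum number of edge-disjoint Hamilton cycles in $G$. Clearly $\ham(G)\le\reg(G)$.

Kelly, K\"uhn and Osthus~\cite{KKO} proved that a large oriented graph $G$ with $\delta^0(G)\ge(3/8+\alpha)|G|$ is Hamiltonian. The constant $3/8$ is optimal by a construction of H\"aggkvist~\cite{Hag}, and the exact threshold was found in~\cite{KeKO}. K\"uhn and Osthus~\cite{KO} later showed that if such a graph is regular, then it has a \emph{Hamilton decomposition}, i.e.\ its edges can be partitioned into Hamilton cycles. This settled Kelly's conjecture for large tournaments. The following conjecture would contain both the Hamiltonicity result and the decomposition result.

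\begin{conjecture}[Ferber, Long and Sudakov~\cite{FLS}]\label{conj}
Let $c>3/8$. Every sufficiently large oriented graph $G$ with $\delta^0(G)\ge c|G|$ contains $\reg(G)$ edge-disjoint Hamilton cycles.
\end{conjecture}

It is shown in~\cite{FLS} that $\ham(G)\ge(1-o(1))\reg(G)$ for these graphs, and we know of no better bound. For the corresponding question about undirected graphs see~\cite{FKS,KLO,KOapp}. Our main result proves the conjecture.

\begin{theorem}\label{main}
For every $\alpha>0$ there is an $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge(3/8+\alpha)n$ satisfies $\ham(G)=\reg(G)$.
\end{theorem}

Write $e_G(U,W)$ for the number of edges $uw$ with $u\in U$ and $w\in W$, where $U$ and $W$ may intersect. By the max-flow min-cut theorem, a digraph $G$ on $n$ vertices has an $r$-factor if and only if
\begin{equation}\label{flow}
e_G(U,W)\ge r(|U|+|W|-n)\quad\text{for all }U,W\subseteq V(G).
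\end{equation}
So Theorem~\ref{main} gives a min-max formula. The inequality in the next statement is Lemma~\ref{eighth}.

\begin{corollary}
For $G$ as in Theorem~\ref{main}, the number $\ham(G)$ can be computed in polynomial time, and
\[
\ham(G)=\min_{|U|+|W|>n}\left\lfloor\frac{e_G(U,W)}{|U|+|W|-n}\right\rfloor\ge\lfloor n/8\rfloor .
\]
\end{corollary}

A part of our argument also gives the analogous result for digraphs.

\begin{theorem}\label{digraphs}
For every $\alpha>0$ there is an $n_0$ such that every digraph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge(1/2+\alpha)n$ satisfies $\ham(G)=\reg(G)$.
\end{theorem}

Our starting point is the main idea of~\cite{KKO}: semi-degree above $3n/8$ forces expansion, as one sees by splitting the vertices into four sets according to a set and its outneighbourhood. Regular robust expanders have Hamilton decompositions~\cite{KO}, so one would like a densest factor of $G$ to inherit this expansion. In general none does. We show instead that some densest factor consists of at most two expanding pieces, and we prove a decomposition theorem for oriented graphs of this kind (Theorem~\ref{two}).

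Section~\ref{sec:not} contains notation and an example in which no densest factor expands. Section~\ref{sec:tools} lists our tools and outlines the proof. Densest factors are studied in Section~\ref{sec:factors}, and the decomposition theorem is proved in Section~\ref{sec:two}. Theorems~\ref{main} and~\ref{digraphs} are deduced in Section~\ref{sec:end}.

\section{Notation and an example}\label{sec:not}

Digraphs have no loops or multiple edges, and all their paths and cycles are directed. We write $a\ll b$ if $a$ is small enough as a function of $b$. We ignore rounding where it is harmless, and `whp' means with probability tending to $1$ as $n\to\infty$.

Each vertex $v$ has two \emph{nodes}, its \emph{out-node} $v^+$ and its \emph{in-node} $v^-$. We identify an edge $uv$ with the undirected edge $u^+v^-$. Thus a digraph is also a bipartite graph on its nodes, and an $r$-factor is an $r$-regular spanning subgraph of this bipartite graph. Degrees of nodes and matchings refer to the bipartite graph, unless a matching is called vertex-disjoint.

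A \emph{linear forest} is a spanning union of vertex-disjoint paths, some of which may be single vertices. A node is \emph{free} in a linear forest if no edge of the forest meets it. So each path has two free nodes, the in-node of its first vertex and the out-node of its last vertex. We call them its \emph{ends}.

Given a partition of the nodes into \emph{parts} $C_1,\dots,C_t$, let $X_k:=\{v:v^+\in C_k\}$ and $Y_k:=\{v:v^-\in C_k\}$. An edge is \emph{internal} if its two nodes lie in the same part, and \emph{crossing} otherwise. A vertex is \emph{split} if its two nodes lie in different parts.

The following example has $\delta^0(G)>0.381n$.

\begin{proposition}\label{example}
There are arbitrarily large oriented graphs $G$ on $n$ vertices with $\delta^0(G)\ge21n/55$ which contain a set $D$ of $3n/11$ vertices having only $|D|$ outneighbours in every $\reg(G)$-factor.
\end{proposition}
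\begin{proof}
Let $s$ be odd. Take regular tournaments $A$ and $D$ on $15s$ vertices each and a $6s$-regular oriented graph $B$ on $25s$ vertices. Add all edges from $A$ to $B$, from $B$ to $D$ and from $D$ to $A$. Then $n=55s$ and $\delta^0(G)=21s$.

Applying~\eqref{flow} to $B$ and $A\cup B$ gives $\reg(G)\le15s$. To obtain a $15s$-factor, keep all edges inside $B$ and all edges from $D$ to $A$. Add subgraphs from $A$ to $B$ and from $B$ to $D$ which have degree $9s$ on $B$ and degree $15s$ on the other side.

In any $15s$-factor, $B$ sends at least $375s^2-150s^2=15s|D|$ edges to $D$. So no edge inside $D$ is used, and the outneighbourhood of $D$ is $A$.
\end{proof}

\section{Robust expanders and other tools}\label{sec:tools}

\subsection{Known results}
A digraph on $n$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if for every vertex set $S$ with $\tau n\le|S|\le(1-\tau)n$ there are at least $|S|+\nu n$ vertices with at least $\nu n$ inneighbours in $S$. The first case of the next lemma is the robust form of the expansion lemma of~\cite{KKO}.

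\begin{lemma}[see~{\cite[Section~13]{KO}}]\label{expands}
Let $1/n\ll\nu\ll\tau\ll\alpha$. Every oriented graph on $n$ vertices with $\delta^0\ge(3/8+\alpha)n$, and every digraph on $n$ vertices with $\delta^0\ge(1/2+\alpha)n$, is a robust $(\nu,\tau)$-outexpander.
\end{lemma}

\begin{theorem}\label{known}
Let $1/n\ll\xi\ll\nu'\ll\nu\le\tau\ll\beta$. Let $G$ be a robust $(\nu,\tau)$-outexpander on $n$ vertices with $\delta^0(G)\ge\beta n$.
\begin{itemize}
\item[(i)] $G$ has a Hamilton cycle (K\"uhn, Osthus and Treglown~\cite{KOT}).
\item[(ii)] If $G$ is regular, then it has a Hamilton decomposition (K\"uhn and Osthus~\cite{KO}).
\item[(iii)] If $\xi n\le m\le n$, then whp a random set of $m$ vertices induces a robust $(\nu',4\tau)$-outexpander (Gir\~ao, Granet, K\"uhn, Lo and Osthus~\cite[Lemma~14.3]{GGKLO}; see also~\cite{DeB}).
\end{itemize}
\end{theorem}

\begin{theorem}[Alon, see~{\cite[Section~5.5]{AS}}]\label{alon}
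If $1/d\ll\eps$, then the edges of any $d$-regular digraph can be partitioned into at most $(1+\eps)d$ linear forests.
\end{theorem}

We use K\"onig's theorem in the following form (see~\cite{Sch}). A bipartite graph of maximum degree at most $m$ decomposes into $m$ matchings whose sizes differ by at most one. Note that each of them covers every node of degree $m$.

\subsection{Bipartite expanders}
Call a bipartite graph $H$ with two classes of size $N$ a \emph{$\nu$-expander} if
\[
e_H(S,T)\ge\nu N\min\{|S|,|T|\}
\]
whenever $S$ and $T$ are subsets of opposite classes with $|S|+|T|=N$. In particular, its minimum degree is at least $\nu N$. A \emph{pairing} $\pi$ is a bijection between the two classes. Identifying paired nodes and deleting loops turns $H$ into a digraph $H/\pi$.

\begin{lemma}\label{bip}
Let $1/N\ll\zeta,\xi,p\ll\nu'\ll\nu$. Let $H$ be a $\nu$-expander with classes of size $N$, and let $\pi$ be a pairing.
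\begin{itemize}
\item[(a)] $H/\pi$ has a Hamilton cycle. In particular, $H$ has a perfect matching.
\item[(b)] If $H$ is regular and no edge joins paired nodes, then $H/\pi$ has a Hamilton decomposition.
\item[(c)] If $\xi N\le m\le N$, then whp a random set of $m$ pairs induces a $\nu'$-expander, and every node of $H$ has at least $\nu m/2$ neighbours in it.
\item[(d)] Keeping each edge with probability $p$ gives whp a $p\nu/2$-expander.
\item[(e)] Let $H'$ be a bipartite graph with equal classes and minimum degree at least $\nu N$. Suppose that its classes differ from those of $H$ in at most $\zeta N$ nodes and that it contains all but $\zeta N^2$ edges of $H$. Then $H'$ is a $\nu/3$-expander.
\end{itemize}
\end{lemma}
\begin{proof}
For every fixed $\tau>0$, the digraph $H/\pi$ is a robust $(\nu\tau/4,\tau)$-outexpander. Indeed, if a set $S$ violates the definition, then there is a set $T$ of size $N-|S|$ with $e_H(S,T)\le\nu\tau N^2/2+N$, which is impossible. So (a) and (b) follow from Theorem~\ref{known}.

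For the remaining parts, let $S,T$ be as in the definition of an expander for the graph in question, and put $s:=\min\{|S|,|T|\}$. If this graph has minimum degree $d$, then $e(S,T)\ge s(d-s)$. So only the case $s\ge d/2$ needs attention in (c) and (e).

In (c) the degree statement follows from a Chernoff bound. Theorem~\ref{known}(iii) with $\tau\ll\nu$ then gives $e(S,T)\ge\nu'm^2$ for $s\ge\nu m/4$. In (e) we change $S,T$ in at most $3\zeta N$ nodes to obtain admissible sets for $H$. This gives $e_{H'}(S,T)\ge\nu N(s-3\zeta N)-4\zeta N^2$, which suffices for $s\ge\nu N/2$. Finally, (d) follows from a Chernoff bound, as each $s$ arises from at most $2N^{2s}$ pairs $S,T$.
\end{proof}

\subsection{Overview of the proof of Theorem~\ref{main}}
Let $r:=\reg(G)$. We first show that $r\ge\lfloor n/8\rfloor$. So an $r$-factor, viewed as a bipartite graph, falls into a bounded number of well-connected parts with few edges between them. (Partitions of this kind were studied in~\cite{KLOS}.) We choose a factor $F$ with as few parts as possible. Linear programming duality explains why no other factor joins these parts, and comparing this with the expansion of $G$ shows that there are at most two of them. If there is one, Theorem~\ref{known}(ii) applies.

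Suppose that there are two. We remove an absorbing subgraph from $F$, and then find Hamilton cycles which cover most remaining edges, including all crossing ones. The absorber turns the leftover into further Hamilton cycles and two small regular expanders, to which Theorem~\ref{known}(ii) applies.

This order of steps comes from~\cite{KO}. Pushing a leftover into a small vertex set is the cover-down idea of iterative absorption (see~\cite{BGKLMO}), and completing long paths through a small random set is used in~\cite{FLS,GGKLO}. The closest decomposition result we know is that of Granet~\cite{Gra} for bipartite robust outexpanders, where every vertex is split and no edge is crossing.

\section{Densest factors}\label{sec:factors}

We begin with a counting version of the four-set argument of~\cite{KKO}.

\begin{lemma}\label{eighth}
Every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge3n/8$ has $\reg(G)\ge\lfloor n/8\rfloor$.
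\end{lemma}
\begin{proof}
We divide sizes of sets by $n$ and numbers of edges by $n^2$. By~\eqref{flow} it suffices to show that $e(U,W)\ge\theta/8$ whenever $\theta:=|U|+|W|-1>0$. Put
\[
A:=W\sm U,\quad B:=U\cap W,\quad C:=U\sm W,\quad D:=V(G)\sm(U\cup W).
\]
By reversing all edges if necessary, we may assume that $x:=|C|\le|A|$. Write $|B|=1/4+b$ and $|D|=1/4-u$. Then $\theta=b+u$ and $x\le x_0:=1/4+(u-b)/2$.

Every vertex has total degree at least $3/4$, so
\[
e(B,B)\ge|B|b/2=b/8+b^2/2.
\]
This suffices if $u\le0$. Also $e(B,W)\ge|B|(1/8+u-x)$ and $|B|\ge\theta$, which suffices if $x\le u$. So let $0<u<x\le x_0$. As $G$ is oriented, $e(C,W)\ge x(1/8+u-x/2)$. Hence
\[
e(U,W)\ge b/8+b^2/2+x(1/8+u-x/2).
\]
The right side is concave in $x$. At $x=u$ it is at least $\theta/8$. At $x=x_0$ it equals $3\theta/16+(3b^2-2bu+3u^2)/8\ge\theta/8$.
\end{proof}

The next lemma selects the factor. It holds for arbitrary digraphs.

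\begin{lemma}\label{choose}
Let $1/n\ll\mu_0\ll\mu_1\ll\dots\ll\mu_{20}\ll1$. Let $G$ be a digraph on $n$ vertices which has an $r$-factor, where $r\ge\lfloor n/8\rfloor$. Then there are an $i<20$, an $r$-factor $F$, a partition of the nodes into $t\le20$ parts $C_k$, and functions $\rho,\gamma:V(G)\to\mathbb Z$ such that the following hold with $\mu:=\mu_i$ and $\kappa:=\mu_{i+1}/2$.
\begin{itemize}
\item[(C1)] $F$ has at most $\mu n^2$ crossing edges, and $|X_k|,|Y_k|\ge r-15\mu n$ for all $k$.
\item[(C2)] Every $D\subseteq C_k$ with $|D|\le|C_k|/2$ is joined to $C_k\sm D$ by at least $\kappa n|D|$ edges of $F$.
\item[(C3)] All but at most $\kappa n^2$ edges $uv$ of $G$ satisfy the following. If $uv\in F$, then $uv$ is internal and $\gamma(v)\ge\rho(u)$. If $uv\notin F$, then $\gamma(v)\le\rho(u)$, with strict inequality if $uv$ is crossing.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{$(t,\mu)$-partition} of a factor is a partition of the nodes into $t$ parts of size at least $n/10$ with at most $\mu n^2$ crossing edges. Let $t_i$ be the largest $t$ such that every $r$-factor has a $(t,\mu_i)$-partition. Then $1\le t_0\le\dots\le t_{20}\le20$, so $t_i=t_{i+1}=:t$ for some $i$. Choose an $r$-factor $F$ with no $(t+1,2\kappa)$-partition. Take a $(t,\mu)$-partition of $F$ with as few crossing edges as possible.

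Any set $D$ of nodes is joined to its complement by at least $|D|(r-|D|/2)$ edges of $F$. Hence $|C_k|\ge2r-20\mu n$. Regularity gives $\big||X_k|-|Y_k|\big|\le\mu n^2/r$, and (C1) follows.

By minimality, every node has at least $r/20$ neighbours in its own part. This gives (C2) for $|D|\le n/400$. For $n/400<|D|<n/10$ it follows from the bound $|D|(r-|D|/2)$. For $|D|\ge n/10$ it holds because $F$ has no $(t+1,2\kappa)$-partition.

We claim that every $r$-factor $F'$ has at most $\kappa n^2/2$ crossing edges. Suppose not. Decompose the symmetric difference of $F$ and $F'$ into alternating cycles of the bipartite graph. Switch $F$ along each of them independently with probability $\kappa/10$, obtaining an $r$-factor $F''$. By a Chernoff bound, whp every node loses at most $\kappa n/2$ edges of $F$, so $F''$ satisfies (C2) with $\kappa/2$ in place of $\kappa$. Each cycle has length at most $2n$. So by Chebyshev's inequality, whp $F''$ has at least $\kappa^2n^2/30$ crossing edges.

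Fix such an $F''$ and a $(t,\mu)$-partition $D_1,\dots,D_t$ of it. By (C2) for $F''$, those sets $C_k\cap D_j$ which contain at most half of $C_k$ have total size at most $4\mu n/\kappa$. So after relabelling, the two partitions agree on all but $4\mu n/\kappa$ nodes. Then $F''$ has at most $(\mu+4\mu/\kappa)n^2$ crossing edges with respect to $C_1,\dots,C_t$. This contradiction proves the claim.

Give crossing edges of $G$ weight $w=1$ and internal edges weight $w=0$. Let $F^*$ be an $r$-factor of maximum weight. The incidence matrix of a bipartite graph is totally unimodular. So duality gives integer functions $\rho,\gamma$ such that
\[
\bar w(uv):=w(uv)+\gamma(v)-\rho(u)
\]
is nonnegative on $F^*$ and nonpositive on all other edges of $G$. As both factors are $r$-regular,
\[
\bar w(F^*)-\bar w(F)=w(F^*)-w(F)\le\kappa n^2/2.
\]
Each edge of $F$ with $\bar w<0$, and each edge outside $F$ with $\bar w>0$, contributes at least $1$ to the left side, and no edge contributes negatively. Excluding these edges and the crossing edges of $F$ gives (C3).
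\end{proof}

We now combine (C3) with the expansion of $G$. For the rest of this section, let $c_0:=3/8$ if $G$ is as in Theorem~\ref{main} and $c_0:=1/2$ if $G$ is as in Theorem~\ref{digraphs}. Let $\mu_{20}\ll\sigma\ll\nu\ll\alpha\ll1$, so that $G$ is a robust $(\nu,1/10)$-outexpander by Lemma~\ref{expands}. Suppose that
\[
\lfloor n/8\rfloor\le r\le(c_0+\alpha/2)n
\]
and that Lemma~\ref{choose} returns $t\ge2$. Put $\bar r:=r/n$, $a_k:=|X_k|/n$ and $c:=c_0+3\alpha/4$. Edges which violate (C3) are called \emph{exceptional}.

Let $s$ be the least integer such that some $Y_k$ contains at least $\sigma n$ vertices with $\gamma\le s$. Fix such a $k$ and call $C_k$ the \emph{low part}. Put
\[
L:=\{u\in X_k:\rho(u)\le s\},\qquad W:=\{v\in Y_k:\gamma(v)\le s\},
\]
and let $l:=|L|/n$ and $w:=|W|/n$.

Reversing all edges and replacing $(\rho,\gamma)$ by $(-\gamma,-\rho)$ preserves (C3). This gives a \emph{high part} $C_{k'}$, an integer $s'$, and sets
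\[
L':=\{v\in Y_{k'}:\gamma(v)\ge s'\},\qquad W':=\{u\in X_{k'}:\rho(u)\ge s'\}
\]
of sizes $l'n$ and $w'n$. All but $20\sigma n$ vertices have $\gamma\ge s$, and all but $20\sigma n$ have $\rho\le s'$.

\begin{lemma}\label{low}
We have $l>\bar r$, $l\ge c-\sigma$ and $c-\bar r\le w\le a_k-\bar r+\sigma$. Moreover,
\begin{equation}\label{key}
(l-\bar r)(w-c+\bar r)\ge\bar r(c-\bar r).
\end{equation}
The same holds for $l',w',a_{k'}$. If $k=k'$, then $2a_k\ge l+w+l'+w'-\sigma$.
\end{lemma}
\begin{proof}
Every non-exceptional edge of $F$ which ends in $W$ starts in $L$. So $l\ge w-9\kappa\ge\sigma/2$, and at most $r(|L|-|W|)+\kappa n^2$ edges of $F$ go from $L$ to the complement of $W$. By (C3), a non-exceptional edge $uv$ of $G$ with $u\in L$, $v\notin W$ and $\gamma(v)\ge s$ lies in $F$. Summing outdegrees over $L$ gives
\[
(c_0+\alpha)l\le lw+\bar r(l-w)+20\sigma l+2\kappa.
\]
Thus $c-\bar r\le w(l-\bar r)/l$. As $c>\bar r$, this implies $l>\bar r$, $w\ge c-\bar r$ and~\eqref{key}. Together with $w\le l+9\kappa$ it also implies $l\ge c-\sigma$.

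Since $G$ is a robust outexpander and $|Y_k|\le|X_k|+9\mu n$, at least $\nu^2n^2/2$ crossing edges of $G$ start in $X_k$. A non-exceptional crossing edge starting in $L$ ends in a vertex with $\gamma<s$. So $|X_k\sm L|\ge\nu^2n/4$. The non-exceptional edges of $F$ starting in $X_k\sm L$ end in $Y_k\sm W$. Averaging over $X_k\sm L$ gives $w\le a_k-\bar r+\sigma$.

Finally, $s<s'$. Otherwise (C3) would allow at most $(40\sigma+\kappa)n^2$ crossing edges in $G$. So if $k=k'$, then $L,W'$ are disjoint subsets of $X_k$ and $W,L'$ are disjoint subsets of $Y_k$.
\end{proof}

\begin{lemma}\label{attwo}
If $G$ is as in Theorem~\ref{main}, then $t=2$ and at least $\alpha n/5$ vertices are split.
\end{lemma}
\begin{proof}
We distinguish two cases.

\smallskip\noindent\textbf{Case 1.} $k=k'$.

We first show that $l+w+2\bar r\ge1+\alpha$. Suppose that $l\ge2\bar r$. If $w\ge l$, then $l+w\ge2c-2\sigma$. If $w<l$, then~\eqref{key} gives
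\[
c\le w+\bar r(l-w)/l\le(l+w)/2.
\]
Both bounds suffice, since $r\ge\lfloor n/8\rfloor$. If instead $l<2\bar r$, then~\eqref{key} gives $w\ge2(c-\bar r)$, so $l+w+2\bar r\ge3c-\sigma$, which also suffices.

The same bound holds for $l',w'$. So Lemma~\ref{low} gives $1-a_k\le2\bar r-\alpha/2$. By (C1) there is only one other part $C_j$. As $F$ is oriented,
\[
r|X_j|\le|X_j|^2/2+|X_j||Y_j\sm X_j|+\mu n^2.
\]
Hence $|Y_j\sm X_j|\ge\alpha n/5$, and all these vertices are split.

\smallskip\noindent\textbf{Case 2.} $k\ne k'$.

By symmetry we may assume that $a_k\le a_{k'}+\sigma$. Note that $a_k\ge l>3/8$. Suppose that $t\ge3$. Then $a_k\le(1-\bar r)/2+\sigma$ by (C1), and so $\bar r\le1/4+2\sigma$. By Lemma~\ref{low}, the left side of~\eqref{key} is at most
\[
(a_k-\bar r)(a_k-c+\sigma)\le\tfrac5{16}\cdot\tfrac1{16}+O(\sigma).
\]
The right side is at least $1/32-O(\sigma)$, a contradiction. So $t=2$.

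Put $z:=|Y_k\sm X_k|/n$. Every non-exceptional edge of $G$ starting in $L$ ends in $Y_k$ or in a vertex with $\gamma<s$. As $G$ is oriented, averaging outdegrees over $L$ gives
\[
3/8\le l/2+(a_k-l)+z+O(\sigma)\le1/2-3/16+z+O(\sigma).
\]
Thus $z\ge1/20$.
\end{proof}

\section{Regular oriented graphs with two parts}\label{sec:two}

\begin{theorem}\label{two}
Let $1/n\ll\mu\ll\kappa\ll1$. Let $F$ be an $r$-regular oriented graph on $n$ vertices with $r\ge n/10$. Suppose that its nodes are partitioned into two parts satisfying {\rm(C1)} and {\rm(C2)}, and that at least $\kappa n$ vertices are split. Then $F$ has a Hamilton decomposition.
\end{theorem}

The proof occupies this section. Put $\omega:=10^{-3}$ and choose constants with
\[
\mu\ll\eps\ll\xi\ll p\ll1/q\ll\delta\ll\eta\ll\nu\ll\kappa,
\]
where $q$ is an integer.

\subsection{Adjusting the partition}
We first record that every vertex set $Z$ with $\omega r/4\le|Z|\le n-\omega r/4$ satisfies
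\begin{equation}\label{cut}
e_F(Z,V(F)\sm Z)\ge\kappa^2n^2/2.
\end{equation}
Indeed, let $D$ consist of both nodes of all vertices in $Z$, and let $m_k:=\min\{|C_k\cap D|,|C_k\sm D|\}$. If both minima are attained on the same side of $D$, then $m_1+m_2\ge\omega r/2$. Otherwise each split vertex contributes to $m_1+m_2$. So $m_1+m_2\ge\kappa n$, and by (C2) at least $\kappa^2n^2$ edges leave $D$. By regularity, half of them go from $Z$ to its complement.

Let $E_{12}$ be the set of edges of $F$ from $X_1$ to $Y_2$, and define $E_{21}$ likewise. Put $g:=|X_1|-|Y_1|$, so that $|E_{12}|-|E_{21}|=gr$. Consider
\[
\Phi:=|E_{12}|+|E_{21}|+(1-3\omega)r|g|\le2\mu n^2.
\]
As long as moving a node to the other part decreases $\Phi$ by at least $\omega r$, make such a move. This process stops after $O(\mu n)$ moves. From now on we use the resulting partition, labelled so that $g\ge0$. It has at most $2\mu n^2$ crossing edges and at least $\kappa n/2$ split vertices, and $g\le20\mu n$.

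Moving a node which meets $x$ crossing edges changes their total number by $r-2x$, and it changes $g$ by $\pm1$. Moving an out-node of $C_1$ or an in-node of $C_2$ decreases $g$. As no further move is possible, we obtain the following.
\begin{itemize}
\item[(F1)] Each node meets more than $\omega r$ internal edges. If $g>0$, then each vertex meets at most $4\omega r$ edges of $E_{12}$.
\end{itemize}
Let $H_k$ be obtained from $F[C_k]$ by deleting $g$ nodes from its larger class.
\begin{itemize}
\item[(F2)] $H_k$ is a $\kappa/2$-expander.
\end{itemize}
To check this, take $S,T$ as in the definition, with complements $S',T'$ in their classes, and let $s:=\min\{|S|,|T|\}$. For $s\le\omega r/4$ use (F1). For larger $s$, (C2) gives $e(S,T)+e(S',T')\ge2\kappa ns-O(\mu n^2)$. By regularity the two terms on the left differ by $O(\mu n^2)$.

Call a vertex set \emph{light} if $g=0$ or if it meets at most $|E_{12}|/10$ edges of $E_{12}$. Call a linear forest \emph{balanced} if each part contains equally many free in-nodes and free out-nodes. Equivalently, it has exactly $g$ more edges from $X_1$ to $Y_2$ than from $X_2$ to $Y_1$.

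\subsection{Completing linear forests}
\begin{lemma}\label{complete}
Let $P$ be a balanced linear forest on $V(F)$, one of whose paths has its ends in different parts. Let $\Gamma$ be a set of internal edges. Suppose that for $k=1,2$ it induces a $\beta$-expander with classes of size at least $\beta n$ on the free nodes of $C_k$, where $1/n\ll\beta$. Then $P$ can be extended to a Hamilton cycle by edges of $\Gamma$.
\end{lemma}
\begin{proof}
Pair the two ends of each path that has both ends in $C_1$. Some free nodes of $C_1$ remain, and we pair them arbitrarily. Lemma~\ref{bip}(a) gives a perfect matching $M$ of the free nodes of $C_1$ which forms a single cycle with this pairing. That cycle uses an arbitrary pair, so $P\cup M$ is a linear forest. All its free nodes lie in $C_2$. Pair the ends of each of its paths and apply Lemma~\ref{bip}(a) again.
\end{proof}

\begin{lemma}\label{link}
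Let $F'$ be obtained from $F$ by deleting at most $\eta n$ edges at each node, including at most $g\eta n$ crossing edges in total. Let $x_1,\dots,x_h\in X_k$ and $y_1,\dots,y_h\in Y_k$ be $2h$ distinct vertices in a union of three light sets, where $1\le h\le2\eta n$. Then $F'$ contains a linear forest with exactly $g$ crossing edges which consists of one $y_i$-$x_i$ path for each $i$.
\end{lemma}
\begin{proof}
If $g>0$, then at least $|E_{12}|/2\ge gr/2$ edges of $E_{12}\cap F'$ avoid the given vertices. By (F1) we can greedily choose a set $Q$ of $g$ vertex-disjoint edges among them. If $g=0$, let $Q:=\emptyset$.

Next, for each $i\ge2$ in turn, we find a $y_i$-$x_i$ path of length at most $5/\kappa^2$ made of internal edges of $F'$. It should avoid $Q$, the other given vertices and the previous paths, so at most $\sqrt\eta\,n$ vertices are forbidden. By (F1), at least $\omega r/2$ vertices can be reached from $y_i$ in one step. By~\eqref{cut}, the reachable set then grows by at least $\kappa^2n/4$ in each step until its size exceeds $n-\omega r/4$. At that point it contains a suitable inneighbour of $x_i$, by (F1).

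Add auxiliary edges $x_1y_2,x_2y_3,\dots,x_hy_1$. Together with our paths they form an $x_1$-$y_1$ path. Adding $Q$ gives a balanced linear forest in which some split vertex is isolated. By (F1), (F2) and Lemma~\ref{bip}(e), we may apply Lemma~\ref{complete} with the internal edges of $F'$. Deleting the auxiliary edges from the resulting Hamilton cycle gives the required forest.
\end{proof}

\subsection{Constructing the absorber}
Each step below is carried out for both parts. We omit the index $k$ from the objects we define, except from the degrees $d_k$.

\smallskip\noindent\textbf{The hub.}
Pair the nodes of $H_k$ so that no vertex has its two nodes paired. Choose $\eta n$ pairs at random, and let $A\subseteq X_k$ and $B\subseteq Y_k$ be the corresponding vertex sets. By Markov's inequality, with probability at least $1/2$ the set $A\cup B$ is light and $|A\cap B|\le\eta^{3/2}n$. Remove $A\cap B$ from both sets. Then choose random subsets $A^*\subseteq A$ and $B^*\subseteq B$ of size $|A|/4$.

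The out-nodes of $A$ and the in-nodes of $B$ form the \emph{hub}. The out-nodes of $A^*$ and the in-nodes of $B^*$ are its \emph{gates}. By Lemma~\ref{bip}(c),(e), (F1) and a Chernoff bound, we can arrange that
\begin{itemize}
\item $A$ and $B$ are disjoint, $\eta n/2\le|A|=|B|\le\eta n$, and $A\cup B$ is light;
\item $F$ induces a $\nu$-expander on the hub;
\item every node of $C_k$ is adjacent to at least $\nu\eta n$ gates of $C_k$.
\end{itemize}
Fix a pairing $\pi$ of the hub.

\smallskip\noindent\textbf{Classes.}
By (F1) we can greedily partition $V(F)$ into at most $2/\eta$ light sets of size at most $\eta n$. Refine this to a partition into \emph{classes} $V_1,\dots,V_q$ of size at most $2n/q$, some of which may be empty. The same classes are used for both parts.

Call an internal edge \emph{bad} if both its vertices lie in one class, or if it joins two hub nodes paired by $\pi$. Within each of our light sets and each part, the edges of the first kind split into at most $4n/q$ vertex-disjoint matchings. Those of the second kind form one such matching for each hub.

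Lemma~\ref{link} extends any of these matchings to a Hamilton cycle: we link the head of each edge to the tail of the next. We do this for the matchings in turn, omitting edges which are already covered. This gives at most $n/\sqrt q$ edge-disjoint Hamilton cycles which cover all bad edges. Let $F_0$ be obtained from $F$ by deleting these cycles.

\smallskip\noindent\textbf{Reserved edges.}
Put $m:=pn$. Form $R$ by taking each edge of $F_0[C_k]$ that does not lie within the hub with probability $p$. By Lemma~\ref{bip}(d),(e) and (F1), we may assume that $R\cap H_k$ is a $p^2$-expander and that all nodes of $C_k$ have degree between $p^2n$ and $m$ in $R$.

Similarly, a random subgraph $K_0$ of density $\delta$ of $F_0$ on the hub is a $\delta^2$-expander of maximum degree at most $2\delta|A|$. By K\"onig's theorem it splits into at most $\sqrt\delta|A|$ matchings of size at most $\delta^{1/4}|A|$. Using Lemma~\ref{bip}(e),(a), extend these in turn to edge-disjoint perfect matchings of the hub in $F_0$. Their union $K\supseteq K_0$ is regular, of degree $d_k$ say. By adding one more perfect matching if necessary, we can prescribe the parity of $d_k$.

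For each node $u$ of $C_k$ that is not a gate, choose $(q-1)m-d_R(u)$ edges from $u$ to gates of $C_k$, uniformly at random among those in $F_0-R-K$. Let $\Pi$ be the set of chosen edges. Each node has at least $\nu\eta n/2$ edges to choose from. So we may assume that each gate is joined in $\Pi$ to at most $5m/(\nu\eta)$ vertices of any one class.

\smallskip\noindent\textbf{Types.}
A \emph{type} is an ordered pair $(a,b)$ of distinct indices in $\{1,\dots,q\}$. Put
\[
U_a:=(X_k\cap V_a)\sm A^*,\qquad W_b:=(Y_k\cap V_b)\sm B^*.
\]
The \emph{active} nodes of type $(a,b)$ are the out-nodes of $U_a\cup(A^*\sm V_b)$ and the in-nodes of $W_b\cup(B^*\sm V_a)$. The \emph{passive} nodes are the remaining out-nodes of $A\sm V_b$ and the remaining in-nodes of $B\sm V_a$. Discard $O(n/q)$ passive nodes so that the set $S_{ab}$ of active and passive nodes contains equally many of each sign.

No two nodes of $S_{ab}$ belong to the same vertex. In each sign, the passive nodes outnumber the active nodes of the opposite sign. So we can fix a pairing $\pi_{ab}$ of $S_{ab}$ in which every pair contains a passive node.

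\begin{lemma}\label{types}
Let $L\subseteq F_0[C_k]$ be edge-disjoint from $\Pi$, and suppose that $d_L(u)=d_R(u)$ for all nodes $u$ of $C_k$. Then the edges of $L\cup\Pi$ which do not join two gates can be partitioned into $m$ matchings of each type. Each matching of type $(a,b)$ meets only active nodes, and it covers all out-nodes of $U_a$ and all in-nodes of $W_b$.
\end{lemma}
\begin{proof}
Assign all edges of $L$ from $U_a$ to $W_b$ to type $(a,b)$. This deals with all edges that meet no gate, since $F_0$ has no edge inside a class.

The out-node of a vertex in $U_a$ has degree exactly $(q-1)m$ in $L\cup\Pi$, and at most $m$ of its edges have been assigned so far. Distribute its edges to gates uniformly at random among the types $(a,b)$ with $b\ne a$, subject to it having degree exactly $m$ in each. Do this independently for all such nodes, and do the same for the in-nodes of each $W_b$. All edges of a type then meet only active nodes, again because $F_0$ has no edge inside a class.

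The expected degree of a gate in a given type is at most
\[
\frac{5m/(\nu\eta)+m}{q-2}\le\frac m2.
\]
By a Chernoff bound, we may assume that every type has maximum degree at most $m$. Now apply K\"onig's theorem to each type.
\end{proof}

Apply Lemma~\ref{types} with $L=R$. Note that $R$ has no edge between two gates. Each matching of type $(a,b)$ leaves uncovered a set of nodes of $S_{ab}$ which consists of all but $O(n/q)$ nodes of the hub. So by Lemma~\ref{bip}(e),(a) we can extend these matchings in turn to perfect matchings of the sets $S_{ab}$, using new edges of $F_0-K-\Pi$ within the hub. Let $J$ be the set of these new edges.

\smallskip\noindent\textbf{Templates.}
For each type $(a,b)$, choose $m$ linear forests whose set of free nodes is $S_{ab}$ and whose paths have their ends paired by $\pi_{ab}$. Also choose $d_k$ linear forests whose set of free nodes is the hub and whose paths have their ends paired by $\pi$. We call all these forests \emph{templates}. Their total number, over both parts, is
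\[
d:=2q(q-1)m+d_1+d_2\le3\sqrt\delta\,n.
\]
So Lemma~\ref{link} lets us choose them one at a time in $F_0$, edge-disjoint from each other and from $R,K,\Pi,J$.

From now on, $R,K,\Pi,J$ denote the unions of these graphs over both parts. The \emph{absorber} $\Lambda$ is the union of $K$, $\Pi$, $J$ and all templates. Each template together with a perfect matching of its free nodes is a $1$-factor. Hence $\Lambda\cup R$ is $d$-regular, and
\[
F_1:=F_0-\Lambda-R
\]
is $r'$-regular for some $r'\ge(1-\omega/2)r$. We choose the parity of $d_1$ so that $r'$ is even.

\subsection{Covering the crossing edges}
The next lemma is the only place in this section where we need $F$ to be oriented.

\begin{lemma}\label{cross}
The crossing edges of $F_1$ can be partitioned into $r'$ balanced linear forests $Q_1,\dots,Q_{r'}$, each with at most $\sqrt\mu\,n$ edges.
\end{lemma}
\begin{proof}
Let $O:=E_{12}\cap F_1$ and $I:=E_{21}\cap F_1$. Regularity gives $|O|-|I|=gr'$. For a linear order of the vertices, let $f$ be the number of forward edges in $O$ minus the number of forward edges in $I$. Reversing the order replaces $f$ by $gr'-f$. As $F$ is oriented, swapping two consecutive vertices changes $f$ by at most one.

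Call a vertex \emph{heavy} if it meets more than $\sqrt\mu\,n$ crossing edges. There are at most $4\sqrt\mu\,n$ heavy vertices. Place them at distinct points of $(-1/2,1/2)$. Enumerate the other vertices, and place the $i$th of them at $i$ or $-i$, independently and with equal probability. Now move the vertices one at a time, in a fixed sequence, to the negatives of their positions. This reverses the order by a series of swaps of consecutive vertices.

After any fixed number of moves, the signs of the non-heavy vertices are still independent and uniform. Also, every node meets fewer than $(1-\omega)r$ crossing edges by (F1). So by a Chernoff bound, whp the following holds at all times: each node meets at most
\[
(1-\omega)r/2+5\sqrt\mu\,n\le r'/2
\]
forward edges of $O\cup I$, and at most this many backward ones.

At some time we have $f=gr'/2$. Fix this order. By K\"onig's theorem, split the forward edges of $O$ into $r'/2$ matchings whose sizes differ by at most one, and do the same for $I$. Pair the matchings of $O$ with those of $I$ in order of size. Then the sizes in each pair differ by exactly $g$. No node meets both $O$ and $I$, and forward edges form no cycle. So each pair forms a balanced linear forest. The backward edges are treated in the same way. Each forest has at most $4\mu n^2/r'+2\le\sqrt\mu\,n$ edges.
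\end{proof}

\begin{lemma}\label{approx}
$F_1\cup R$ contains $r'$ edge-disjoint Hamilton cycles which cover all its crossing edges.
\end{lemma}
\begin{proof}
For each $i$, choose a split vertex $z_i$ which meets no edge of $Q_i$. By Theorem~\ref{alon}, $F_1$ contains edge-disjoint linear forests $N_1,\dots,N_{r'}$ with at least $(1-\eps^2)r'n$ edges in total. Delete from $N_i$ all crossing edges, all edges at $z_i$, and all edges which share a vertex with an edge of $Q_i$. Then all but at most $2\eps r'$ of the $N_i$ still have at least $(1-\eps)n$ edges. Replace the others by empty forests. The graphs $N_i\cup Q_i$ are edge-disjoint balanced linear forests.

We construct the cycles in turn. The $i$th cycle will contain $Q_i$ and avoid all later forests. It will use at most $3\xi n$ edges outside $N_i\cup Q_i$, unless $N_i$ is empty.

At step $i$, let $\Gamma$ consist of the edges of $F_1\cup R$ which lie in no earlier cycle and in no $N_j\cup Q_j$ with $j\ge i$. All these edges are internal. Each of the $r'$ indices accounts for at most one edge at any node $u$, so $d_\Gamma(u)\ge d_R(u)\ge p^2n$. Moreover, $\Gamma$ contains all but $4\xi n^2$ edges of $R$. So by Lemma~\ref{bip}(e), $\Gamma$ induces a $p^3$-expander on the nodes of $C_k$ which are free in $Q_i$. If $N_i$ is empty, then Lemma~\ref{complete} applied to $Q_i$ gives the cycle.

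Otherwise, form a pairing of these nodes of $C_k$ from the edges of $N_i$ in $C_k$ and at most $\eps n$ further pairs. Choose $\xi n$ of the pairs at random. By Lemma~\ref{bip}(c), whp they induce a $\beta$-expander in $\Gamma$, where $\beta$ depends only on $p$, and every node under consideration has at least $p^3\xi n/2$ neighbours among them. Since $\eps\ll\xi$, we still have an expander after adding the further pairs, by Lemma~\ref{bip}(e).

Do this in both parts, and delete the chosen edges from $N_i\cup Q_i$. The resulting forest is balanced and has $z_i$ as an isolated vertex. Lemma~\ref{complete} extends it to the required cycle.
\end{proof}

\subsection{Absorbing the leftover}
Let $L$ be obtained from $F_1\cup R$ by deleting the cycles of Lemma~\ref{approx}. Then $L$ has only internal edges, and it has the same degrees as $R$. In particular, $\Lambda\cup L$ is $d$-regular. It remains to decompose this graph.

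Apply Lemma~\ref{types} to $L$ in each part. Assign the $m$ matchings of each type to the $m$ templates of that type. Every path of such a template has a passive end, and the matching does not meet this end. So the union of a template and its matching is a linear forest. Its free nodes are all but $O(n/q)$ nodes of the hub.

We complete these forests to Hamilton cycles one at a time, using edges of $K_0$. At most $q^2m$ edges are used at any node, and $p\ll1/q\ll\delta$. So by Lemma~\ref{bip}(e), the unused edges of $K_0$ always induce an expander on the free nodes. Lemma~\ref{bip}(a), applied to the pairing given by the paths, then yields the cycle.

What remains of $\Lambda\cup L$ is $(d_1+d_2)$-regular. It consists of the $d_1+d_2$ hub templates and of edges within the two hubs. A hub node of $C_k$ is free in exactly $d_k$ of these templates. So the remaining edges within this hub form a $d_k$-regular bipartite graph. This graph contains all but $q^2m$ edges of $K_0$ at each node, so it is a $\delta^3$-expander. It has no edge joining nodes paired by $\pi$, as such edges were bad.

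By Lemma~\ref{bip}(b), it decomposes into $d_k$ perfect matchings, each of which forms a single cycle with $\pi$. Combining these with the $d_k$ hub templates gives $d_k$ Hamilton cycles of $F$. All edges have now been used, which proves Theorem~\ref{two}. \qed

\section{Proof of Theorems~\ref{main} and~\ref{digraphs}}\label{sec:end}

In both theorems we may assume that $\alpha$ is small. Let $r:=\reg(G)$. It suffices to find an $r$-factor with a Hamilton decomposition. If $r\ge(c_0+\alpha/2)n$, then every $r$-factor has one, by Lemma~\ref{expands} and Theorem~\ref{known}(ii). So assume that $r<(c_0+\alpha/2)n$.

We have $r\ge\lfloor n/8\rfloor$ in both cases. For oriented graphs this is Lemma~\ref{eighth}. For digraphs we check~\eqref{flow}. By symmetry let $|U|\ge|W|$, and suppose that $\theta:=|U|+|W|-n>0$. Then
\[
e(U,W)\ge|W|(|U|-n/2).
\]
If $|W|\ge n/4$, this is at least $\theta n/8$ because $|U|-n/2\ge\theta/2$. Otherwise $|U|>3n/4$, and it is at least $|W|n/4\ge\theta n/4$.

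Let $F$ and $t$ be given by Lemma~\ref{choose}. Suppose first that $t=1$. Let $S,T$ be sets of out-nodes and in-nodes with $|S|+|T|=n$, and let $S',T'$ be their complements in their classes. Regularity gives $e_F(S,T)=e_F(S',T')$. So (C2) shows that $F$ is a $\kappa$-expander. Lemma~\ref{bip}(b), with each $v^+$ paired with $v^-$, gives the Hamilton decomposition.

Now let $t\ge2$. If $G$ is as in Theorem~\ref{main}, then $F$ satisfies the hypotheses of Theorem~\ref{two} by Lemma~\ref{attwo}. This proves Theorem~\ref{main}.

If $G$ is as in Theorem~\ref{digraphs}, then Lemma~\ref{low} gives $a_k,a_{k'}>1/2$, so $k=k'$. The same lemma then gives
\[
a_k\ge2c-\bar r-2\sigma\ge1-\bar r+\alpha.
\]
By (C1) there is no room for a second part. So the case $t\ge2$ does not occur, which proves Theorem~\ref{digraphs}. \qed

\end{document}
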